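\documentclass[11pt, reqno, letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}

\begin{document}

\title[The $A_2$ bound for martingale multipliers]
{The $A_2$ bound for non-homogeneous martingale multipliers via a difference of
two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

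\begin{abstract}
We give a short proof of the theorem of Thiele, Treil and Volberg that martingale
multipliers relative to an arbitrary reference measure act in $L^2(w)$ with norm at
most $C[w]_{A_2}$, and we obtain $C=64$.

For non-negative martingales, the product of two martingale differences can be written
as a difference of two squares. This leads to a telescoping sum, and Doob's $L^2$
inequality finishes the proof. No stopping times, weak type estimates, sparse operators
or testing conditions are used.
\end{abstract}

\maketitle

\section{Introduction}

Changing signs in the Haar expansion of a function preserves its norm in $L^2(\R)$.
In a weighted space $L^2(w)$ the norm stays under control exactly when $w$ is a dyadic
$A_2$ weight, a fact that goes back to \cite{GW}. Wittwer \cite{Wi} showed that the norm
grows at most by a factor $C[w]_{A_2}$, and the first power here cannot be lowered.

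Thiele, Treil and Volberg \cite{TTV} extended this estimate to the non-homogeneous
situation, where the reference measure is arbitrary and an atom of the filtration can
have any number of children, of any sizes. They use a two weight $T(1)$ theorem (or a
direct splitting of the bilinear form) and outer measure spaces to arrive at two
Carleson measure conditions, and they check each condition with its own Bellman function.

Soon afterwards Lacey \cite{La} found a much shorter proof, the simplest earlier one
that we know of. It has three steps: Burkholder's weak type $(1,1)$ inequality for the
maximal truncations of a martingale transform \cite{Bu66}, a recursive stopping time
construction of a dominating sparse operator, and the weighted estimate for sparse
operators. This approach was carried over to general filtrations in \cite{DPS},
\cite{CZZ}. Bellman function proofs are also known in continuous time, see \cite{DP}
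and, for continuous paths, \cite{BBO}.

In this paper we replace the first two of these steps by a few lines of algebra.
Writing $\E_n$ for the conditional expectations and $\Delta_n$ for the martingale
differences, we prove directly that for $f,g\ge0$
\begin{equation}
\label{intro}
\sum_{n}\int |\Delta_n f\,\Delta_n g|\,d\nu \le 4\int \sup_n\,(\E_n f\,\E_n g)\,d\nu .
\end{equation}
The weighted estimate of the right side is immediate from Doob's inequality. The reason
for \eqref{intro} is that, if $r_n=(\E_nf\,\E_ng)^{1/2}$ and $m_n=\sup_{k\le n}r_k$,
then the integral of
\[
(2m_n-r_n)^2
\]
increases at time $n$ by at least $\int|\Delta_nf\,\Delta_ng|\,d\nu$. Doob's $L^2$
inequality is the only fact about martingales that the main result requires, and we
include its proof.

Several ingredients come from earlier work. Up to a sign and an additive constant,
$(2m-\sqrt{xy})^2$ is the function $4Q^{1/2}(xy)^{1/2}-xy$ of \cite[Lemma 5.2]{TTV}
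with $Q=m^2$. Our Lemma \ref{l:bell} is an averaged form of that lemma, with a proof
that needs no cases. In \cite{TTV} this function is evaluated at the averages of
$w^{-1}$ and $w$, with $Q=[w]_{A_2}$, and it yields one of the two Carleson conditions.
What appears to be new is to evaluate it at the averages of $f$ and $g$ and to let $Q$ be
the running maximum of their product; it then yields the whole theorem. The use of a
running maximum as a variable of a Bellman function is due to Burkholder \cite{Bu97}.
The weighted estimate of the right side of \eqref{intro} is the argument of \cite{CMP}
and \cite[Lemma 4.3]{TTV}. Finally, integrals of this kind are known to be comparable to
sparse forms, see \cite{CDO}, so an estimate like \eqref{intro} is to be expected from
\cite{La}. The point here is its direct proof.

\section{Setup}
\label{s:setup}

We work in the setting of \cite{TTV}. Let $(\cX,\fS,\nu)$ be a $\sigma$-finite measure
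space, and write $|A|=\nu(A)$. For each $n\in\Z$ let $\cD_n$ be a countable partition of
$\cX$ into sets of finite positive measure, called \emph{atoms}, such that $\cD_{n+1}$
refines $\cD_n$. Put $\cD=\bigcup_n\cD_n$. An atom may split into infinitely many
pieces, and it may belong to several generations $\cD_n$. A function is \emph{locally
integrable} if it is integrable over each atom.

\subsection{Martingale differences}
For a locally integrable $f$ let
\[
\La f\Ra_I=\frac1{|I|}\int_I f\,d\nu,\qquad
\E_nf=\sum_{I\in\cD_n}\La f\Ra_I\1_I,\qquad
\Delta_nf=\E_nf-\E_{n-1}f .
\]
If $\cD_{n-1}$ is the last generation to which $I$ belongs, the atoms of $\cD_n$ inside
$I$ form the set $\ch(I)$ of its \emph{children}, and
\[
\Delta_If:=\1_I\Delta_nf=\sum_{I'\in\ch(I)}\La f\Ra_{I'}\1_{I'}-\La f\Ra_I\1_I .
\]
If there is no last generation, $\Delta_I:=0$. Since $\Delta_nf$ vanishes on the atoms
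common to $\cD_{n-1}$ and $\cD_n$, we have pointwise
\begin{equation}
\label{I-n}
\sum_{I\in\cD}|\Delta_If\,\Delta_Ig|=\sum_{n\in\Z}|\Delta_nf\,\Delta_ng| .
\end{equation}

\subsection{Weights and maximal functions}
A \emph{weight} is a locally integrable function $w$ that is positive a.e., and
$L^p(w)=L^p(w\,d\nu)$. We call $w$ an \emph{$A_2$ weight} if $u:=w^{-1}$ is also a
weight and%
\footnote{In \cite{TTV} a weight may vanish, though not identically on the union of all
atoms containing a given atom. Under the $A_2$ condition this gives the same class:
every atom then lies in an atom $J$ with $\La w\Ra_J>0$, which forces
$\La u\Ra_J<\infty$.}
\[
[w]_{A_2}:=\sup_{I\in\cD}\La w\Ra_I\La u\Ra_I<\infty .
\]
By the Cauchy--Schwarz inequality $\La|f|\Ra_I^2\le\La|f|^2w\Ra_I\La u\Ra_I$. So every
$f\in L^2(w)$ is locally integrable, and $\E_nf$ and $\Delta_If$ belong to $L^2(w)$.
The same holds with $w$ and $u$ interchanged.

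For a weight $v$ define the maximal function
$M_v\f=\sup_n \E_n(|\f|v)/\E_nv$. Doob's inequality \cite{Do} states that
\begin{equation}
\label{doob}
\|M_v\f\|_{L^p(v)}\le p'\|\f\|_{L^p(v)},\qquad 1<p<\infty,\quad p'=p/(p-1).
\end{equation}
The main result needs only $p=2$.

\begin{rem*}
For completeness, here is a known proof for $p=2$ (compare \cite{ABPST}); norms are taken
in $L^2(v)$. The function $\f_n=\E_n(|\f|v)/\E_nv$ is the orthogonal projection of $|\f|$
onto the functions constant on the atoms of $\cD_n$. Fix $k$ and let
$\f_n^*=\max_{k\le j\le n}\f_j$. For $n>k$ we have $\f_n^*-\f_n=(\f_{n-1}^*-\f_n)_+$, so
by orthogonality
\[
\|\f_n^*-\f_n\|^2\le\|\f_{n-1}^*-\f_{n-1}\|^2+\|\f_n-\f_{n-1}\|^2 .
\]
Summing gives $\|\f_n^*-\f_n\|\le\|\f\|$, hence $\|\f_n^*\|\le2\|\f\|$. Now let
$n\to\infty$ and $k\to-\infty$.
\end{rem*}

\section{Main result}

\begin{thm}
\label{t:main}
Let $w$ be an $A_2$ weight, and let $\sigma=(\sigma_I)_{I\in\cD}$ be complex numbers with
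$|\sigma_I|\le1$. For every $f\in L^2(w)$ the series
\[
T_\sigma f=\sum_{I\in\cD}\sigma_I\Delta_If
\]
converges unconditionally in $L^2(w)$, and
\[
\|T_\sigma f\|_{L^2(w)}\le 64\,[w]_{A_2}\|f\|_{L^2(w)} .
\]
\end{thm}

This is \cite[Theorem 3.1]{TTV} with an explicit constant. The choice
$\sigma_I\in\{0,1\}$ shows that the unconditional basis constant of the martingale
difference spaces in $L^2(w)$ is at most $64[w]_{A_2}$.

\section{Proof of the main result}

\subsection{First reductions}
\label{s:red}
It is enough to show that for non-negative $f\in L^2(w)$ and $g\in L^2(u)$
\begin{equation}
\label{bilin}
\sum_{n\in\Z}\int|\Delta_nf\,\Delta_ng|\,d\nu
\le16\,[w]_{A_2}\|f\|_{L^2(w)}\|g\|_{L^2(u)} .
\end{equation}
Indeed, split a complex $f$ into the positive and negative parts of its real and
imaginary parts. The squares of these four functions add up to $|f|^2$, so their norms
add up to at most $2\|f\|_{L^2(w)}$. Treating $g$ in the same way, we get \eqref{bilin}
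for all $f$ and $g$, with $64$ in place of $16$.

The function $\Delta_If$ is constant on the children of $I$ and has integral zero, so
$\int(\Delta_If)g\,d\nu=\int\Delta_If\,\Delta_Ig\,d\nu$. By \eqref{I-n} and the duality
between $L^2(w)$ and $L^2(u)$, for every finite $\cF\subset\cD$
\begin{equation}
\label{finite}
\Bigl\|\sum_{I\in\cF}\sigma_I\Delta_If\Bigr\|_{L^2(w)}\le64\,[w]_{A_2}\|f\|_{L^2(w)} .
\end{equation}
Convergence is then automatic. If it failed, there would be $\e>0$ and sums
$h_1,h_2,\dots$ over disjoint finite subsets of $\cD$ with $\|h_j\|_{L^2(w)}\ge\e$.
By the parallelogram law we could choose signs so that
$\|\sum_{j\le k}\pm h_j\|_{L^2(w)}^2\ge k\e^2$ for all $k$, contradicting
\eqref{finite}.

\subsection{Reduction to an unweighted estimate}
The following lemma is proved in the next section.

\begin{lm}
\label{l:main}
For non-negative locally integrable functions $f$ and $g$
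\[
\sum_{n\in\Z}\int|\Delta_nf\,\Delta_ng|\,d\nu\le4\int\sup_{n}\,(\E_nf\,\E_ng)\,d\nu .
\]
\end{lm}

Let us deduce \eqref{bilin} from it. Since $uw=1$,
\[
\E_nf\,\E_ng=\E_nu\,\E_nw\cdot\frac{\E_n(fw\cdot u)}{\E_nu}\cdot
\frac{\E_n(gu\cdot w)}{\E_nw}
\le[w]_{A_2}\,M_u(fw)\,M_w(gu).
\]
By the Cauchy--Schwarz inequality and \eqref{doob},
\begin{align*}
\int M_u(fw)\,M_w(gu)\,d\nu
&\le\|M_u(fw)\|_{L^2(u)}\|M_w(gu)\|_{L^2(w)}\\
&\le4\|fw\|_{L^2(u)}\|gu\|_{L^2(w)}=4\|f\|_{L^2(w)}\|g\|_{L^2(u)} .
\end{align*}
Together with Lemma \ref{l:main} this gives \eqref{bilin}, and so
Theorem \ref{t:main}. \hfill\qed

\section{A Bellman function and the proof of the unweighted estimate}
\label{s:bell}

We first treat a single atom.

\begin{lm}
\label{l:bell}
Let $x,y\ge0$ be integrable functions on an atom $I$, with averages $x_0,y_0$. Put
$r=\sqrt{xy}$ and $r_0=\sqrt{x_0y_0}$. Then for every number $m\ge r_0$
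\[
\bigl\La\,|x-x_0|\,|y-y_0|\,\bigr\Ra_I\le\bigl\La(2m-r)^2\bigr\Ra_I-(2m-r_0)^2 .
\]
\end{lm}

\begin{proof}
Expanding both sides shows that
\begin{equation}
\label{squares}
(x-x_0)(y-y_0)=(r_0-r)^2-\bigl(\sqrt{xy_0}-\sqrt{x_0y}\bigr)^2 ,
\end{equation}
so $|x-x_0|\,|y-y_0|$ is at most the sum of these two squares. The second square equals
$xy_0+x_0y-2r_0r$, and its average is $2r_0\La r_0-r\Ra_I$. We have
$\La r_0-r\Ra_I\ge0$ by the Cauchy--Schwarz inequality, and $r_0\le2m-r_0$. Therefore
\begin{align*}
\bigl\La\,|x-x_0|\,|y-y_0|\,\bigr\Ra_I
&\le\bigl\La(r_0-r)^2+2(2m-r_0)(r_0-r)\bigr\Ra_I\\
&=\bigl\La(2m-r)^2\bigr\Ra_I-(2m-r_0)^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:main}]
Put
\[
r_n=(\E_nf\,\E_ng)^{1/2},\qquad m_n=\sup_{k\le n}r_k,\qquad B_n=(2m_n-r_n)^2 .
\]
We may assume that $\sup_kr_k^2$ is integrable. Then $m_n$ is a finite constant on each
atom of $\cD_n$, and $0\le B_n\le4\sup_kr_k^2$. Note that
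\begin{equation}
\label{max}
(2m_{n-1}-r_n)^2\le B_n .
\end{equation}
Indeed, either $m_n=m_{n-1}$ and the two sides are equal, or $m_n=r_n>m_{n-1}\ge0$ and
$|2m_{n-1}-r_n|\le r_n=2m_n-r_n$.

Apply Lemma \ref{l:bell} on each $I\in\cD_{n-1}$ with $x=\E_nf$, $y=\E_ng$ and
$m=m_{n-1}$. Multiplying by $|I|$, summing over $I$ and using \eqref{max}, we get
\[
\int|\Delta_nf\,\Delta_ng|\,d\nu\le\int B_n\,d\nu-\int B_{n-1}\,d\nu .
\]
The sum over $|n|\le N$ telescopes, and is at most
$\int B_N\,d\nu\le4\int\sup_kr_k^2\,d\nu$. It remains to let $N\to\infty$.
\end{proof}

The proof of Theorem \ref{t:main} is now complete.

\begin{rem*}
Atoms are only a notational convenience here. With $\E_{n-1}$ in place of
$\La\,\cdot\,\Ra_I$, the same lines prove Lemma \ref{l:main} and \eqref{bilin} for any
discrete filtration of a probability space.
\end{rem*}

\section{The \texorpdfstring{$A_p$}{Ap} estimate without extrapolation}

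It is remarked in \cite{TTV} that extrapolation turns the $A_2$ bound into the sharp
$A_p$ bound. The latter also follows directly from Lemma \ref{l:main}; compare \cite{Mo}
for sparse operators. In this section $1<p<\infty$, both $w$ and $u:=w^{-1/(p-1)}$ are
weights, and
\[
[w]_{A_p}:=\sup_{I\in\cD}\La w\Ra_I\La u\Ra_I^{p-1}<\infty .
\]

\begin{prop}
For non-negative $f\in L^p(w)$ and $g\in L^{p'}(u)$
\[
\sum_{n\in\Z}\int|\Delta_nf\,\Delta_ng|\,d\nu
\le16\,pp'\,[w]_{A_p}^{\max(1,\,1/(p-1))}\|f\|_{L^p(w)}\|g\|_{L^{p'}(u)} .
\]
\end{prop}

\begin{proof}
Since $[u]_{A_{p'}}=[w]_{A_p}^{1/(p-1)}$, by symmetry we may assume that $p\ge2$. Let
$F=M_u(f/u)$, $G=M_w(g/w)$ and $\Phi=(FG)^{1/2}u^{1-p/2}$. Jensen's inequality for the
convex function $t\mapsto t^{1-p/2}$ gives, for every atom $I$,
\[
\La f\Ra_I\La g\Ra_I\le\La u\Ra_I\La w\Ra_I\inf_I(FG)
\le[w]_{A_p}\La u\Ra_I^{2-p}\inf_I(FG)\le[w]_{A_p}\La\Phi\Ra_I^2 .
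\]
By Lemma \ref{l:main} and \eqref{doob} with $v=1$ and exponent $2$, the sum in question
is at most $16[w]_{A_p}\int\Phi^2\,d\nu$. Finally $u^{2-p}=u^{1/p}w^{1/p'}$, so
H\"older's inequality and \eqref{doob} give
\[
\int\Phi^2\,d\nu\le\|F\|_{L^p(u)}\|G\|_{L^{p'}(w)}
\le pp'\,\|f\|_{L^p(w)}\|g\|_{L^{p'}(u)} .\qedhere
\]
\end{proof}

Splitting $f$ and $g$ and using duality as in Section \ref{s:red}, we conclude that
every multiplier $T_\sigma$ with $|\sigma_I|\le1$ and finitely many non-zero $\sigma_I$
has norm at most $Cpp'[w]_{A_p}^{\max(1,\,1/(p-1))}$ in $L^p(w)$, where $C$ is an
absolute constant.

\end{document}
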